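\documentclass[journal,12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\newcommand{\dv}{\mathbf d}
\newcommand{\Rs}{R^{\star}}
\newcommand{\Rnp}{R^{\star}_{\mathrm{np}}}

\begin{document}

\title{The Optimal Load of Coded Caching with Private Demands for Caches up to the Size of a Request}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In shared-link coded caching with private demands, a server with $N$ files serves $K$ users. Each user has a cache of $M$ files, requests $L$ files, and must learn nothing about the other requests. Outside a few small systems and narrow memory ranges, the optimal load has been known only up to a constant factor. We determine it up to a small additive term, over all linear and nonlinear codes, when a cache is no larger than a request and there are enough users.

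For $L=1$, $K\ge 2N-1$ and $M\le 1$, the optimal load lies between $\frac{N}{1+M}-\frac13$ and $\frac{N}{1+M}$. For $N\ge 2L$, $K\ge 2N/L$ and $M\le L$, it is within $4L/3$ of $\frac{NL}{L+M}$. When $L=1$ the upper bound is met by a scheme of Lu, Liu, Kang and Li, and our contribution is the matching converse. With somewhat more users the converse also holds without privacy. This gives the asymptotic tradeoff of the classical problem in a regime where the best uncoded placement is worse by up to $26\%$.

We also show that cache size and load can be exchanged in an arbitrary caching scheme, so that the many-user memory-load region is symmetric. The range $M>L$ remains open. For $L=1$ and many users, we prove that extending our formula to this range is equivalent to the asymptotic optimality of the Maddah-Ali--Niesen scheme for caches smaller than half the library.
\end{abstract}

\section{Introduction}

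\subsection{Brief Review of Coded Caching}
In the model of Maddah-Ali and Niesen (MAN)~\cite{MAN}, a server holding $N$ files is connected to $K$ users by one broadcast link. During {\it placement}, each user fills a cache of $M$ files. During {\it delivery}, each user requests a file, and a single broadcast must satisfy all the requests. The length of this broadcast, measured in files, is the {\it load}.

The optimal load is known when the placement is uncoded~\cite{WTP,YMA1}. For unrestricted placement, Yu, Maddah-Ali and Avestimehr (YMA) determined it within a factor of $2.00884$~\cite{YMA2}. They also showed that, as $N\to\infty$, the MAN scheme is optimal when the caches hold at least half of the library. For small caches and $K\ge N$, coded placement does strictly better than uncoded placement~\cite{CFL,TC,GV}. Matching converses in this regime have reached only cache sizes of order $1/K$~\cite{CFL,KRJ}.

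\subsection{Coded Caching with Private Demands}
A MAN broadcast tells every user what the others requested. Following an early study in~\cite{EE}, Wan and Caire~\cite{WC} formulated the problem with perfect demand privacy and $L$ requests per user. They asked how much caching gain survives this constraint, and gave schemes that are order optimal in most regimes by comparison with non-private converses. A converse for the private model was left for future work. Virtual-user schemes also appeared in~\cite{Kamath,AST}. Order optimality in all regimes was obtained in~\cite{GRKDK,YT} for $L=1$, and in~\cite{LLKL2}, with a factor of $6$, for general $L$.

The exact tradeoff is known for two users~\cite{KRD,GRKDK,LLKL2}, for $(N,K)=(2,3)$~\cite{LLKL}, and for caches holding nearly the whole library~\cite{WC,LLKL}. For small caches, $L=1$ and $K\ge N$, Namboodiri and Rajan~\cite{NR} found it for $M\le\frac1{K(N-1)+1}$. Lu, Liu, Kang and Li~\cite{LLKL} extended this to $M\le\frac1{K+1}$, and to $M\le\frac{N}{(K+1)(N-1)}$ when $K\le 2N-2$. On these ranges the load is at least $N-1$, so the caches save at most one file.

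A cache of a single file can already halve the load. Consider $N=100$, $K=199$ and $M=L=1$. The best converse that we know of~\cite[Theorem 2]{YMA2} gives about $41$, and the scheme of~\cite{LLKL} gives at most $50$. We prove that the optimal load is at least $49.7$.

\subsection{Relation to Earlier Techniques}
Aravind, Sarvepalli and Thangaraj~\cite{AST} observed that, for $N=K=2$, caches and broadcasts can trade roles in a class of private schemes. Lu {\it et al.}~\cite{LLKL} carried out such an exchange for the scheme of~\cite{YMA1}, for all $N$ and $K$, and also used it in a converse for $N=2$. Our Theorem~\ref{thm:dual} performs the exchange for an arbitrary scheme. It hides the demands with additive keys, as in~\cite{Kamath,KRD}.

Our converse follows the pattern of~\cite[Theorem 4]{YMA2}, with caches and broadcasts exchanged. That theorem and our Theorem~\ref{thm:dual} together give the converse only when $K\ge N^{2N-1}$. We prove it directly, with a number of users linear in $N$. Privacy enters through one equality of entropies, of the kind used in~\cite{KRD}.

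\subsection{Contributions}
\begin{itemize}
\item {\bf Optimal load with private demands.} For $M\le L$ and $K\ge 2N/L$, the optimal load is $\frac{NL}{L+M}$ up to an additive term, which is at most $1/3$ when $L=1$. The ratio of the upper and lower bounds tends to one as $N/L\to\infty$. The converse needs only privacy against single users, while the scheme resists any coalition.
\item {\bf Optimal load without privacy.} The same formula holds for the classical problem when $K$ is a suitable multiple of $N/L$. Hence privacy is asymptotically free in this regime, whereas uncoded placement is not asymptotically optimal.
\item {\bf Duality.} The many-user region is invariant under the exchange of $M$ and $R$. Consequently, the tradeoff for caches of a constant number of files and the tradeoff for caches of a constant fraction of the library determine each other.
\end{itemize}

\subsection{Paper Organization}
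Section~\ref{sec:model} gives the model. Section~\ref{sec:main} states the results and compares them with earlier bounds. Section~\ref{sec:proofs} proves the duality, the achievable load and the converse. Section~\ref{sec:conc} concludes, and the appendices derive the optimality results.

\subsection{Notation Convention}
We write $[a:b]=\{a,\dots,b\}$ and $[n]=[1:n]$, with $[0]=\emptyset$. For a set $\mathcal S$, we write $F_{\mathcal S}=(F_n:n\in\mathcal S)$ and $Z_{\mathcal S}=(Z_k:k\in\mathcal S)$. Empty sums are zero, and logarithms are in base $2$.

\section{System Model and Related Results}
\label{sec:model}

\subsection{System Model}
Let $K,N\ge2$. The library $F=(F_1,\dots,F_N)$ consists of independent files, each uniform on $\{0,1\}^B$. The server also holds a random variable $\Theta$ independent of $F$, which includes any keys and metadata.

{\it Placement Phase.} User $k$ stores $Z_k$, an arbitrary function of $(F,\Theta)$ with $H(Z_k)\le MB$.

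{\it Delivery Phase.} User $k$ requests a set $d_k\subseteq[N]$ of $L$ files. When $L=1$ we identify $d_k$ with its element. For the demand $\dv=(d_1,\dots,d_K)$, the server broadcasts $X_{\dv}$, an arbitrary function of $(F,\Theta,\dv)$ with $H(X_{\dv})\le RB$. There must be decoders $g_1,\dots,g_K$ such that
\begin{equation}
F_{d_k}=g_k(X_{\dv},Z_k,d_k)\quad\text{for all $k$ and $\dv$.}\label{eq:dec}
\end{equation}
The scheme is {\it private} if, for every $k$,
\begin{equation}
\text{the distribution of $(X_{\dv},Z_k)$ depends on $\dv$ only through $d_k$.}\label{eq:priv}
\end{equation}
For a random demand that is independent of $(F,\Theta)$ and has full support, \eqref{eq:dec} and \eqref{eq:priv} are the decodability and privacy constraints of~\cite{WC}. The scheme is {\it strongly private}~\cite{YT} if, for every $\mathcal C\subseteq[K]$, the distribution of $(X_{\dv},Z_{\mathcal C},F)$ depends on $\dv$ only through $(d_k:k\in\mathcal C)$.

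{\it Objective.} A pair $(M,R)$ is achievable if there is a sequence of schemes with $B\to\infty$, cache size $M+o(1)$ and load $R+o(1)$. The achievable pairs form a closed set, which is convex by memory-sharing. We denote the least achievable load by $\Rs$ for private schemes, and by $\Rnp$ when \eqref{eq:priv} is not required. Thus $\Rnp\le\Rs$.

\subsection{The MAN Scheme and Its Exchanged Form}
With $U$ users, $L=1$ and no privacy, the MAN scheme~\cite{MAN} achieves
\begin{equation}
(M,R)=\left(\frac{Nt}{U},\ \frac{U-t}{t+1}\right),\qquad t\in[0:U].\label{eq:MAN}
\end{equation}
For $L=1$ and $U=K(N-1)+1$, the private scheme of~\cite[Theorem 1]{LLKL} achieves
\begin{equation}
(M,R)=\left(\frac{\binom{U}{t+1}-\binom{U-N}{t+1}}{\binom Ut},\ \frac{Nt}{U}\right),\qquad t\in[0:U].\label{eq:LLKL}
\end{equation}
The cache size in \eqref{eq:LLKL} is at most $\frac{U-t}{t+1}$. None of our proofs depends on \eqref{eq:LLKL}.

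\section{Main Results}
\label{sec:main}

We begin with the achievability results, which are proved in Sections~\ref{sub:dual} and~\ref{sub:ach}.

\begin{thm}[Duality]\label{thm:dual}
Suppose that $(M,R)$ is achievable without privacy for $N$ files and $N^{KL}$ users who request one file each. Then cache size $LR$ and load $M$ are achievable, with strong privacy, for $N$ files and $K$ users who request $L$ files each.
\end{thm}

\begin{thm}[Achievable Load]\label{thm:ach}
For all $K,N,L$ and $M$, the load $\frac{NL}{L+M}$ is achievable with strong privacy.
\end{thm}

For $L=1$, the same load follows from \eqref{eq:LLKL} by the calculation in Section~\ref{sub:ach}, and the scheme of~\cite{LLKL} has a much smaller sub-packetization than ours. The main technical result is the following converse, proved in Section~\ref{sub:conv}.

\begin{thm}[Converse]\label{thm:conv}
Let $L=1$, and let $m$ and $S$ be integers with $m\ge 2N-1$ and $m-N+1\le S\le m$. The inequality
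\begin{equation}
\frac{m(m+1)}{N}\,R+S(S+1)\,M\ \ge\ S(2m-S+1)\label{eq:conv}
\end{equation}
holds in each of the following cases:
\begin{itemize}
\item[(P)] $(M,R)$ is achievable with privacy and $S\le K$;
\item[(NP)] $(M,R)$ is achievable without privacy and $S\le\lfloor K/N\rfloor\,(S-m+N)$.
\end{itemize}
\end{thm}

In case (P), the choice $(N,m,S)=(2,3,2)$ gives the bound $3M+3R\ge5$ of~\cite{KRD}. The choice $m=K+1$, $S=K$ gives the second bound of~\cite[Theorem 3]{LLKL}, which is tight at $M=\frac1{K+1}$. To cover all $M\le1$ we take $m=2N-1$ and let $S$ range over $[N:2N-1]$. The next two theorems are derived in this way in Appendix~\ref{app:opt}. In both of them,
\[
N'=\lfloor N/L\rfloor\ge2,\qquad \Delta=\frac L3+(N-N'L)<\frac{4L}{3}.
\]

\begin{thm}[Optimal Load with Private Demands]\label{thm:private}
If $K\ge 2N'-1$ and $0\le M\le L$, then
\begin{equation}
\frac{NL}{L+M}-\Delta\ \le\ \Rs\ \le\ \frac{NL}{L+M}.\label{eq:main}
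\end{equation}
In particular, for $L=1$, $K\ge2N-1$ and $0\le M\le1$,
\begin{equation}
\frac{N}{1+M}-\frac13\ \le\ \frac{N}{1+M}\left(1-\frac{M}{2N-1}\right)\ \le\ \Rs\ \le\ \frac{N}{1+M}.\label{eq:main1}
\end{equation}
\end{thm}

A number of users of order $N$ is necessary. For $L=1$ the privacy-key scheme of~\cite{YT} achieves $(M,R)=(1,K)$, so \eqref{eq:main1} fails at $M=1$ when $K<\frac N2-\frac13$.

\begin{thm}[Optimal Load without Privacy]\label{thm:classical}
Let $\gamma=\lfloor K/N'\rfloor\ge2$ and $0\le M\le L$. If $M\le L(1-2/\gamma)$ or $\gamma\ge N'$, then \eqref{eq:main} holds with $\Rnp$ in place of $\Rs$. In all cases,
\begin{equation}
\frac{NL}{L+M}-\Delta-\frac{N}{2(\gamma-1)}\ \le\ \Rnp\ \le\ \frac{NL}{L+M}.\label{eq:classical}
\end{equation}
\end{thm}

Table~\ref{tab} compares the resulting limit with earlier bounds. At $M=1$, the earlier converse is $17\%$ below the optimal load and the best uncoded placement is $26\%$ above it.

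\begin{table}[t]
\centering
\caption{Load divided by $N$, for $L=1$, $M\le1$, $N\to\infty$ and $K/N\to\infty$.}\label{tab}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & Limit & $M=1/4$ & $M=1/2$ & $M=3/4$ & $M=1$\\ \hline
Virtual-user scheme~\cite{WC} & $1-M/4$ & $0.938$ & $0.875$ & $0.813$ & $0.750$\\ \hline
Best uncoded placement~\cite{YMA1} & $(1-e^{-M})/M$ & $0.885$ & $0.787$ & $0.704$ & $0.632$\\ \hline
Optimum (Theorems~\ref{thm:private} and~\ref{thm:classical}) & $1/(1+M)$ & $0.800$ & $0.667$ & $0.571$ & $0.500$\\ \hline
Converse of~\cite[Theorem 2]{YMA2} & $\sqrt{1+M^2}-M$ & $0.781$ & $0.618$ & $0.500$ & $0.414$\\ \hline
\end{tabular}
\end{table}

Finally, let $L=1$ and let $\mathcal R_\infty$ be the set of pairs that are achievable without privacy for $N$ files and every number of users. Write $R_\infty(N,M)$ for the least $R$ with $(M,R)\in\mathcal R_\infty$. The last theorem is proved in Appendix~\ref{app:sym}.

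\begin{thm}[Many-User Region]\label{thm:sym}
A pair $(M,R)$ belongs to $\mathcal R_\infty$ if and only if $(R,M)$ does. Every pair in $\mathcal R_\infty$ is achievable with strong privacy for every $K$. Moreover, for fixed $M>0$ and $\mu=\frac1{1+M}$,
\begin{equation}
\lim_{N\to\infty}\frac{R_\infty(N,M)}{N}=\frac1{1+M}
\quad\Longleftrightarrow\quad
\lim_{N\to\infty}R_\infty(N,\mu N)=\frac{1-\mu}{\mu}.\label{eq:equiv}
\end{equation}
\end{thm}

The right-hand side of \eqref{eq:equiv} says that the MAN scheme is asymptotically optimal when each user caches a fraction $\mu$ of the library. This is known for $\mu\ge1/2$~\cite{YMA2} and is open for $\mu<1/2$. Extending the asymptotic form of Theorem~\ref{thm:private} to any $M>1$ would therefore settle an open case of that problem.

\section{Coded Caching with Private Demands: Scheme and Converse}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:dual}}
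\label{sub:dual}
Identify $[N]$ with $\mathbb Z_N$. Index the $N^{KL}$ users of the given scheme, called auxiliary users, by the matrices $a\in\mathbb Z_N^{K\times L}$. Let $Y_a$ be the cache of auxiliary user $a$. For $k\in[K]$, $l\in[L]$ and $s\in\mathbb Z_N$, let $V_{k,l,s}$ be the broadcast for the demand in which each auxiliary user $a$ requests file $a_{k,l}-s$. All of these are functions of $F$ and of the randomness $\Theta$ of the given scheme.

{\it Placement Phase.} The server draws keys $s_{k,l}$, uniform on $\mathbb Z_N$ and independent of each other and of $(F,\Theta)$. User $k$ stores
\[
Z_k=\big(s_{k,l},\,V_{k,l,s_{k,l}}:\ l\in[L]\big).
\]

{\it Delivery Phase.} Let $d_{k,1}<\dots<d_{k,L}$ be the files requested by user $k$, and put $A_{k,l}=d_{k,l}+s_{k,l}$. The server broadcasts $X_{\dv}=(A,Y_A)$.

{\it Decodability.} In the demand served by $V_{k,l,s_{k,l}}$, auxiliary user $A$ requests file $A_{k,l}-s_{k,l}=d_{k,l}$. User $k$ has both $Y_A$ and $V_{k,l,s_{k,l}}$, so it can run the decoder of that auxiliary user.

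{\it Privacy.} Fix $\mathcal C\subseteq[K]$, and condition on $(F,\Theta)$ and on the keys of the users in $\mathcal C$. The rows of $A$ in $\mathcal C$ are determined by the demands of $\mathcal C$. The other rows are uniform, whatever $\dv$ is. The triple $(X_{\dv},Z_{\mathcal C},F)$ is a fixed function of $A$ and the conditioning variables. This proves strong privacy.

{\it Performance.} We have $H(Z_k)\le L\big((R+o(1))B+\log N\big)$ and $H(X_{\dv})\le(M+o(1))B+KL\log N$. The logarithmic terms are $o(B)$.\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:ach}}
\label{sub:ach}
Let $U=N^{KL}$. Apply Theorem~\ref{thm:dual} to the mixture of the points $t$ and $t+1$ of \eqref{eq:MAN} with weights $1-\theta$ and $\theta$, where $t\in[0:U-1]$ and $\theta\in[0,1]$. The resulting pair $(M,R)$ satisfies
\[
R=\frac{N(t+\theta)}{U},\qquad 1+\frac ML=\frac{(U+1)(t+2-\theta)}{(t+1)(t+2)}.
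\]
Since $(t+\theta)(t+2-\theta)\le(t+1)^2$ and $t+1\le U$,
\[
R\left(1+\frac ML\right)\le N\,\frac{U+1}{U}\cdot\frac{t+1}{t+2}\le N.
\]
As $t$ and $\theta$ vary, $M$ takes every value in $[0,LU]$, and this interval contains $[0,N]$. For $M\ge N$ no broadcast is needed.\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:conv}}
\label{sub:conv}
We write $m$ inequalities, each for one demand. Their right-hand sides sum the entries along diagonals of one array of conditional entropies. Added together, the diagonals fill the columns of the array, and each column collapses by the chain rule.

It suffices to prove \eqref{eq:conv} for a single scheme with a fixed $B$, because the inequality passes to the limit. Put
\[
C=m-N,\qquad J=S-C,\qquad\text{so that}\quad C\ge N-1,\quad 1\le J\le N,\quad S\ge N.
\]
The two cases are treated together.
\begin{itemize}
\item In case (P), put $\gamma=C+1$ and call every demand {\it admissible}.
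\item In case (NP), put $\gamma=\lfloor K/N\rfloor$. Keep $\gamma N$ users, and fix the requests of the others once and for all. Call a demand of the kept users {\it admissible} if it requests every file exactly $\gamma$ times.
\end{itemize}
In case (NP) the hypothesis reads $S\le\gamma J$, and $\gamma J\le\gamma N$. So in both cases there are at least $S$ users, and
\begin{equation}
C\le(\gamma-1)J,\qquad\gamma\ge2.\label{eq:gamma}
\end{equation}

{\it Symmetrization.} We average over relabelings, as in~\cite{Tian,YMA2}. Let $\alpha$ be a permutation of the users and $\pi$ a permutation of the files. The relabeled scheme has files $F_{\pi(n)}$ and caches $Z_{\alpha(k)}$. It answers the demand $\dv$ with $X_{\dv'}$, where $d'_{\alpha(k)}=\pi(d_k)$. Let $h(\cdot\mid\cdot)$ denote conditional entropy divided by $B$ and averaged over all $(\alpha,\pi)$. Then $h$ satisfies the chain rule and all Shannon inequalities, and
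\[
h(F_{[j]})=j,\qquad h(Z_k)\le M,\qquad h(X_{\dv})\le R,\qquad h(F_{d_k}\mid X_{\dv},Z_k)=0.
\]
For $s\in[0:S]$ define
\begin{align*}
v(s,i)&=h(F_{i+1}\mid Z_{[s]},F_{[i]}), && i\in[0:N-1],\\
w(s,j)&=h(F\mid Z_{[s]},F_{[j]}), && j\in[0:N].
\end{align*}
These quantities do not involve the demand. By the chain rule and the cache constraint,
\begin{equation}
w(s,j)=\sum_{i=j}^{N-1}v(s,i),\qquad w(s,j)\ge N-j-sM.\label{eq:w}
\end{equation}

The first lemma is the only place where privacy is used.

\begin{lem}\label{lem:u}
There is a number $u\ge1-R/N$ such that $h(F_n\mid X_{\dv})=u$ whenever $\dv$ is admissible and file $n$ is requested in $\dv$.
\end{lem}
\begin{IEEEproof}
Consider case (P). If $d_k=n$, then $(X_{\dv},F_n)=\big(X_{\dv},g_k(X_{\dv},Z_k,n)\big)$. By \eqref{eq:priv}, this pair has the same distribution for all $\dv$ with $d_k=n$. A demand with $d_k=d_{k'}=n$ shows that the distribution is also the same for different users $k$ and $k'$. Hence $H(F_n\mid X_{\dv})/B$ takes a single value $u_n$ over all demands that request file $n$. Averaging over $\pi$ gives $u=\frac1N\sum_nu_n$.

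Consider case (NP), with $\alpha$ and $\pi$ uniform and independent. For each fixed $\pi$, the relabeled demand $\dv'$ is uniform over the admissible demands. So the pair $(\pi(n),\dv')$ is uniform over all pairs of a file and an admissible demand. Its distribution does not depend on $(n,\dv)$, and neither does $h(F_n\mid X_{\dv})$.

In both cases some admissible $\dv$ requests every file. For this demand, $Nu\ge h(F\mid X_{\dv})\ge N-R$.
\end{IEEEproof}

The next lemma is the standard successive-decoding bound; see, for example,~\cite{YMA2}.

\begin{lem}\label{lem:lower}
If $s+\ell\le S$ and $d_{s+i}=j+i$ for all $i\in[\ell]$, then
\[
h(X_{\dv}\mid Z_{[s]},F_{[j]})\ge\sum_{i=1}^{\ell}v(s+i,\,j+i-1).
\]
\end{lem}
\begin{IEEEproof}
The case $\ell=0$ is trivial. If $\ell\ge1$, user $s+1$ decodes $F_{j+1}$, and so
\begin{align*}
h(X_{\dv}\mid Z_{[s]},F_{[j]})&\ge h(X_{\dv}\mid Z_{[s+1]},F_{[j]})=h(X_{\dv},F_{j+1}\mid Z_{[s+1]},F_{[j]})\\
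&=v(s+1,j)+h(X_{\dv}\mid Z_{[s+1]},F_{[j+1]}).
\end{align*}
The claim follows by induction on $\ell$.
\end{IEEEproof}

The third lemma bounds the same entropy from above. It uses the fact that a cache spends $u$ of its $M$ units on the requested file.

\begin{lem}\label{lem:upper}
Suppose that $\dv$ is admissible, that every file in $[j]$ is requested in $\dv$, and that $d_k\in[j]$ for all $k\in[s]$. Then
\[
h(X_{\dv}\mid Z_{[s]},F_{[j]})\le R+sM-(s-j)u-N+w(s,j).
\]
\end{lem}
\begin{IEEEproof}
Write $X=X_{\dv}$. By decodability and Lemma~\ref{lem:u}, for $k\in[s]$,
\[
h(Z_k\mid X,F_{d_k})=h(Z_k,F_{d_k}\mid X)-u=h(Z_k\mid X)-u\le M-u.
\]
Therefore
\[
h(Z_{[s]},F_{[j]}\mid X)\le\sum_{n\in[j]}h(F_n\mid X)+\sum_{k\in[s]}h(Z_k\mid X,F_{d_k})\le ju+s(M-u).
\]
The entropy of $(Z_{[s]},F_{[j]})$ is at least its mutual information with $F$, so $h(Z_{[s]},F_{[j]})\ge N-w(s,j)$. Substitute these two bounds into
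\[
h(X\mid Z_{[s]},F_{[j]})=h(X)+h(Z_{[s]},F_{[j]}\mid X)-h(Z_{[s]},F_{[j]}).
\]
\end{IEEEproof}

Before the general argument, we show how the three lemmas combine in a small case.

\begin{example}[$N=K=3$, $m=5$, $S=3$, with privacy]
Apply Lemmas~\ref{lem:lower} and~\ref{lem:upper} to the following five demands and starting points $(s,j)$:
\[
\begin{array}{c|c|rcl}
\dv&(s,j)&\multicolumn{3}{c}{\text{inequality}}\\ \hline
(3,1,2)&(0,2)&R-2+2u&\ge&v(1,2)\\
(2,3,1)&(0,1)&R-1+u&\ge&v(1,1)+v(2,2)\\
(1,2,3)&(0,0)&R&\ge&v(1,0)+v(2,1)+v(3,2)\\
(1,1,2)&(2,1)&R+2M-u-3+w(2,1)&\ge&v(3,1)\\
(1,1,1)&(3,1)&R+3M-2u-3+w(3,1)&\ge&0
\end{array}
\]
The right-hand sides add up to $w(1,0)+w(2,1)+w(3,1)$. The terms in $u$ cancel, and so do $w(2,1)$ and $w(3,1)$. Since $w(1,0)\ge3-M$, we obtain $5R+6M\ge12$. At $M=1$ this gives $\Rs\ge6/5$, whereas the MAN scheme has load $1$.\hfill$\square$
\end{example}

{\it Starting Points.} For each of the $m$ integers $c\in[1-N:C]$ we define a point $(s_c,j_c)$ with $s_c-j_c=c$.
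\begin{itemize}
\item For $c\le0$, let $(s_c,j_c)=(0,-c)$.
\item For $c\ge1$, let $s_c$ be the $c$-th positive integer that is not congruent to $1$ modulo $\gamma$, and let $j_c=\lceil s_c/\gamma\rceil$.
\end{itemize}
For $c\ge1$, exactly $j_c$ integers in $[s_c]$ are congruent to $1$ modulo $\gamma$, so indeed $s_c=c+j_c$. Also, $j_c=\lceil c/(\gamma-1)\rceil\le J$ by \eqref{eq:gamma}. Hence $s_1<\dots<s_C\le S$. In case (P) the points with $c\ge1$ are simply $(c+1,1)$.

{\it Demands.} Define a demand $\dv^c$ by
\[
d^c_k=\begin{cases}\lceil k/\gamma\rceil,&1\le k\le s_c,\\ k-c,&s_c<k\le\min\{S,N+c\}.\end{cases}
\]
If $c\le0$, let users $N+c+1,\dots,N$ request files $1,\dots,-c$. For every $c$, all the files in $[j_c]$ have now been requested, and no file has been requested more than $\gamma$ times. We can therefore choose the remaining requests so that $\dv^c$ is admissible. Lemmas~\ref{lem:lower} and~\ref{lem:upper}, applied to $\dv^c$ at $(s_c,j_c)$, give
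\begin{equation}
R+s_cM-cu-N+w(s_c,j_c)\ \ge\sum_{s=s_c+1}^{\min\{S,N+c\}}v(s,\,s-c-1).\label{eq:diag}
\end{equation}
We now sum \eqref{eq:diag} over $c\in[1-N:C]$.

{\it Sum of the Right-Hand Sides.} Fix $s\in[S]$, and let $r(s)$ be the number of $c\in[C]$ with $s_c<s$. The term $v(s,s-c-1)$ occurs in \eqref{eq:diag} exactly when $s-N\le c\le r(s)$. So the terms with first argument $s$ are the $v(s,i)$ with $i(s)\le i\le N-1$, each occurring once, where
\[
i(s)=s-1-r(s).
\]
By \eqref{eq:w} they add up to $w(s,i(s))$.

Let $\mathcal T=[S]\setminus\{s_1,\dots,s_C\}$, a set of $J$ elements. The number $i(s)$ counts the elements of $\mathcal T$ that are smaller than $s$. If $s=s_c$ with $c\ge1$, then $r(s)=c-1$ and $i(s)=j_c$. As $s$ runs through $\mathcal T$, the number $i(s)$ runs through $0,\dots,J-1$. By \eqref{eq:w}, the sum of the right-hand sides is therefore at least
\begin{equation}
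\sum_{c=1}^{C}w(s_c,j_c)+\sum_{i=0}^{J-1}(N-i)-M\sum_{s\in\mathcal T}s.\label{eq:rhs}
\end{equation}

{\it Sum of the Left-Hand Sides.} For $c=-j\le0$ we have $w(0,j)=N-j$, so the left-hand side of \eqref{eq:diag} equals $R-j(1-u)$. The sum over all $c$ is
\begin{equation}
mR-(1-u)\frac{N(N-1)}2-u\,\frac{C(C+1)}2-CN+M\sum_{c=1}^Cs_c+\sum_{c=1}^Cw(s_c,j_c).\label{eq:lhs}
\end{equation}

{\it Conclusion.} The expression \eqref{eq:lhs} is at least \eqref{eq:rhs}, and the terms $w(s_c,j_c)$ cancel. Put
\[
D=\frac{C(C+1)-N(N-1)}2,
\]
which is nonnegative because $C\ge N-1$. Rearranging gives
\begin{align*}
mR+(1-u)D+\frac{S(S+1)}2M&\ge CN+\frac{C(C+1)}2+\sum_{i=0}^{J-1}(N-i)\\
&=\sum_{i=m-S+1}^{m}i=\frac{S(2m-S+1)}2.
\end{align*}
By Lemma~\ref{lem:u} we have $(1-u)D\le RD/N$. Since $m+\frac DN=\frac{m(m+1)}{2N}$, this proves \eqref{eq:conv}.\hfill$\blacksquare$

\begin{rem}
The theorem remains true if decoding may fail with a probability that vanishes as $B\to\infty$. Each use of \eqref{eq:dec}, including the one in Lemma~\ref{lem:u}, then costs an $o(1)$ term by Fano's inequality, and the number of uses does not depend on $B$.
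\end{rem}

\section{Conclusions}
\label{sec:conc}
For caches no larger than a request and at least $2N/L$ users, the optimal load with private demands is $\frac{NL}{L+M}$ up to an additive term smaller than $4L/3$. For single requests, this shows that the scheme of~\cite{LLKL} is within a third of a file of optimal for all $M\le1$. With enough users, the same formula gives the asymptotically optimal load of the classical problem.

We have not determined the asymptotic load for $M>L$, or for fewer than $2N/L$ users. By Theorem~\ref{thm:sym}, the first question contains the open problem of whether the MAN scheme is asymptotically optimal for caches smaller than half the library. The second concerns systems in which privacy can change the load to first order. It would also be useful to approach $\frac{NL}{L+M}$ with a small sub-packetization.

\appendices

\section{Proof of Theorems~\ref{thm:private} and~\ref{thm:classical}}
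\label{app:opt}
The upper bounds follow from Theorem~\ref{thm:ach}. We prove the lower bounds first for $L=1$.

\subsection{Single Requests}
Let $0\le M\le1$ and $x=\frac{2N}{1+M}$, so that $N\le x\le2N$. For $m=2N-1$ and $S\in[N:2N-1]$, inequality \eqref{eq:conv} reads
\begin{align}
(2N-1)R&\ge2NS-(1+M)\frac{S(S+1)}2\nonumber\\
&=N(x-1)-\frac{1+M}2(S-x)(S+1-x).\label{eq:S}
\end{align}
Since $N\ge2$ and $M\le1$,
\begin{equation}
\frac{N(x-1)}{2N-1}=\frac N{1+M}-\frac N{2N-1}\cdot\frac M{1+M}\ \ge\ \frac N{1+M}-\frac13.\label{eq:third}
\end{equation}
Let $S_1=\min\{\lfloor x\rfloor,2N-1\}$. Then $S_1\ge N$ and $S_1\le x\le S_1+1$, so $(S_1-x)(S_1+1-x)\le0$.

{\it With privacy.} If $K\ge2N-1$, case (P) applies with $S=S_1$. Then \eqref{eq:S} and \eqref{eq:third} give \eqref{eq:main1}.

{\it Without privacy.} Case (NP) applies exactly when $(\gamma-1)(S-N+1)\ge N-1$, that is, when
\[
S\ge S_2:=N-1+\left\lceil\frac{N-1}{\gamma-1}\right\rceil.
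\]
Note that $N\le S_2\le2N-2$. If $\gamma\ge N$, then $S_2=N\le S_1$. If $M\le1-2/\gamma$, then $S_1\ge x-1\ge N-1+\frac N{\gamma-1}$, and again $S_1\ge S_2$. Whenever $S_1\ge S_2$, we take $S=S_1$ and obtain the same bound as with privacy.

If $S_1<S_2$, then $S_1=\lfloor x\rfloor$, and we take $S=S_2$. Now
\[
0<S_2-x\le S_2-N<\frac{N-1}{\gamma-1},\qquad 0<S_2+1-x\le N-1.
\]
After division by $2N-1$, the last term of \eqref{eq:S} lowers the bound by at most
\[
\frac{(N-1)^2}{(\gamma-1)(2N-1)}\le\frac N{2(\gamma-1)}.
\]
This proves \eqref{eq:classical} for $L=1$.

\subsection{Multiple Requests}
Group $N'L$ of the files into $N'$ disjoint blocks of $L$ files, and treat the remaining files as part of $\Theta$. Restrict the scheme to demands in which every user requests one block. The result is a single-request scheme with $N'$ files of $LB$ bits, cache size $M/L$ and load $R/L$. It is private if the original scheme is. The single-request bound gives
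\[
R\ge L\left(\frac{N'}{1+M/L}-\frac13\right)=\frac{NL}{L+M}-\frac{(N-N'L)L}{L+M}-\frac L3\ge\frac{NL}{L+M}-\Delta.
\]
The additional term in \eqref{eq:classical} becomes $\frac{LN'}{2(\gamma-1)}\le\frac N{2(\gamma-1)}$.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:sym}}
\label{app:sym}
Let $(M,R)\in\mathcal R_\infty$. By Theorem~\ref{thm:dual}, the pair $(R,M)$ is achievable with strong privacy for every $K$, and so $(R,M)\in\mathcal R_\infty$. Applying the same argument to $(R,M)$ shows that $(M,R)$ is achievable with strong privacy for every $K$.

Put $p_N(x)=R_\infty(N,x)/N$ and $q_N(y)=R_\infty(N,yN)$. Both functions are convex. By the symmetry just proved,
\begin{equation}
p_N(x)\le y\quad\Longleftrightarrow\quad q_N(y)\le x.\label{eq:inverse}
\end{equation}
Theorem~\ref{thm:ach} gives $p_N(x)\le\frac1{1+x}$. In particular $p_N(M)\le\mu$, and hence $q_N(\mu)\le M=\frac{1-\mu}\mu$.

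Suppose that $p_N(M)\to\mu$, and let $0\le x<M$. By convexity,
\[
p_N(x)\ge p_N(M)+(M-x)\big(p_N(M)-p_N(M+1)\big).
\]
Since $p_N(M+1)\le\frac1{M+2}<\mu$, the right-hand side exceeds $\mu$ for large $N$. Then $q_N(\mu)>x$ by \eqref{eq:inverse}. As $x<M$ was arbitrary, $q_N(\mu)\to M$.

Conversely, suppose that $q_N(\mu)\to M$, and let $0\le y<\mu$. Convexity and $q_N(1)=0$ give $q_N(y)\ge\frac{1-y}{1-\mu}\,q_N(\mu)$, which exceeds $M$ for large $N$. Then $p_N(M)>y$ by \eqref{eq:inverse}. As $y<\mu$ was arbitrary, $p_N(M)\to\mu$.\hfill$\blacksquare$

\end{document}
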